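# The Fatou–Shishikura injection for rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every rational map, the non-repelling cycles and the two sides of each cycle of Herman rings can be assigned pairwise disjoint critical orbits that accumulate on them (on the boundary, for rotation domains). This was known for polynomials and for Newton maps of polynomials. We also prove the exclusive form of the injection for a class containing every rational map with only one non-attracting fixed point. This settles the case of Newton maps of $pe^q$, left open by Drach, Lodge, Schleicher and Sowinski.

## 1. Results

Let $f$ be a rational map of degree $d\ge2$ with Julia set $J$. A *site* of $f$ is one of the following:

- an attracting or superattracting cycle;
- a cycle of immediate parabolic basins;
- a Cremer cycle;
- a cycle of Siegel disks;
- a cycle of Herman rings together with one of its two sides.

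The last three kinds are *irrational*. The *trace* $B_\alpha$ of a site $\alpha$ is the periodic orbit in the first three cases. In the last two it is the union of the corresponding boundary components. A critical point $c$ is *associated* with $\alpha$ if $B_\alpha\subset\omega(c)$.

### Previous results

Every site has an associated critical point. For irrational sites it can be chosen recurrent (Mañé [Ma]), but this does not prevent one critical point from serving all of them. Shishikura [S] proved that there are at most $2d-2$ sites, and Epstein [E] refined the count of cycles by using infinite critical orbits. These counts do not say where the critical orbits accumulate.

For polynomials, Kiwi [K] proved that each Cremer or Siegel cycle has an associated critical point that is associated with no other such cycle; see also [BCLOS, G]. Drach, Lodge, Schleicher and Sowinski [DLSS, Theorem A] proved the *Fatou–Shishikura injection* for Newton maps of polynomials: each non-repelling cycle has a critical orbit associated *exclusively* with it, that is, with no other non-repelling cycle.

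They asked in what generality this holds, and singled out the rational Newton maps of $pe^q$, with $p,q$ polynomials. These maps have a parabolic fixed point at $\infty$ when $q$ is nonconstant; see [Mam]. The recent a priori bounds for hedgehogs [DL, PS] concern polynomials. I know of no earlier injection theorem for general rational maps, or for all Newton maps of $pe^q$.

### New results

**Theorem A.** *For every rational map of degree at least two, one can assign to each site $\alpha$ an associated critical point $c_\alpha$ so that the forward orbits of the $c_\alpha$ are pairwise disjoint. If $\alpha$ is irrational, the orbit of $c_\alpha$ is infinite and lies in $J$.*

In particular, the two boundary components of a Herman ring are accumulated by two disjoint critical orbits.

Let $\mathcal B$ be the union of the basins of the attracting fixed points and of the fixed points with multiplier $1$. A *channel* is an injective curve $\eta:\mathbb R\to\mathcal B$ with $f(\eta(s))=\eta(s+1)$ that has limits at $\pm\infty$. These limits are fixed points. Call $f$ *channel-connected* if any two fixed points are joined by a finite chain of channels.

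Every map with exactly one non-attracting fixed point is channel-connected (Lemma 4). This includes the Newton maps of $p$ and of $pe^q$, since their finite fixed points are attracting.

**Theorem B.** *Let $f$ be channel-connected.*

1. *Every non-repelling periodic point of period at least two lies in the connected filled Julia set of a polynomial-like restriction of an iterate of $f$.*
2. *There is an injection assigning to each non-repelling cycle an associated critical orbit that is associated with no other attracting, Cremer or Siegel cycle, and accumulates at no other fixed point.*
3. *Using the polynomial case as published in [DLSS, Proposition 4.1], this orbit can be taken to be associated with no other parabolic cycle either. Thus [DLSS, Theorem A] extends verbatim to $f$.*

I list (3) separately because the separating rays in the proof of that proposition may land at parabolic points, and I have not independently verified that case of it. Parts (1) and (2) do not depend on that case.

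Theorem A does not assert exclusivity. Exclusivity for all rational maps would imply that no Siegel boundary contains a Cremer point, which to my knowledge is open.

**Sources of ideas.** The proof of Theorem A uses Thurston's contraction principle for quadratic differentials, with double poles as in [E]. Resolvents of the push-forward operator appear in work of Levin and Makienko [L, Mk]. The new step is a Fredholm index argument in which critical orbits that do not accumulate on the chosen sites need not be counted. The corner count and the degree-one side in Section 3 adapt ideas of [DMRS, DLSS]; see also [WYZ].

## 2. Proof of Theorem A

**Lemma 1.** *Let $B$ be a boundary component of a rotation domain of period $p$. Some $x\in B$ has a dense orbit in $B$ under $f^{kp}$ for every $k\ge1$.*

*Proof.* Let $\chi$ map $\{r<|w|<1\}$ conformally onto an annulus adjacent to $B$, with $f^p(\chi(w))=\chi(\lambda w)$. Its radial limits $\chi^*\in B$ exist almost everywhere on the unit circle and satisfy the same equation. Every point of $B$ is regular for the Dirichlet problem, so harmonic measure charges every open set $O$ meeting $B$. Hence $\{\chi^*\in O\}$ has positive length. Apply ergodicity of each rotation $w\mapsto\lambda^kw$ to a countable base of open sets. ∎

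A *tail* is an equivalence class of critical points with infinite orbits, two being equivalent if their orbits meet. Equivalent points have the same $\omega$-limit set.

**Proposition 2.** *For every finite set $S$ of irrational sites, at least $|S|$ tails are associated with some member of $S$.*

This implies Theorem A. The number of irrational sites is finite by the proposition, and Hall's marriage theorem assigns distinct associated tails to them. These tails lie in $J$, by the classification of Fatou components. To each remaining site assign a critical point in its cycle of immediate basins.

To prove the proposition, suppose that only $m<|S|$ tails are associated with members of $S$. Write $S=S_0\cup S_1$, where $S_0$ consists of the Cremer cycles. Let $C$ be the set of points of these cycles. For $\alpha\in S_1$, choose $x_\alpha\in B_\alpha$ by Lemma 1. Then $c$ is associated with $\alpha$ exactly when $x_\alpha\in\omega(c)$.

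### Step 1. Test differentials

For a measurable quadratic differential $\phi$, put
$$\|\phi\|=\int|\phi|,\qquad T\phi=\sum_g g^*\phi,\qquad T|\phi|=\sum_g|g^*\phi|,$$
where $g$ runs over the local inverse branches of $f$. Then $|T\phi|\le T|\phi|$ and $\int_O T|\phi|=\int_{f^{-1}(O)}|\phi|$. So $T$ has norm at most $1$ on the space $L^1$ of integrable differentials. If $\phi$ is rational, so is $T\phi$, and its poles are critical values or images of poles of $\phi$.

For $\alpha\in S_0$, take two repelling periodic points $p_1,p_2$. In a coordinate where all the points involved are finite, set
$$q_\alpha=\sum_{a\in\alpha}\frac{(a-p_1)(a-p_2)\,dz^2}{(z-a)^2(z-p_1)(z-p_2)}.$$
The leading coefficient of a double pole is independent of the coordinate, so $Tq_\alpha-q_\alpha\in L^1$.

For $\alpha\in S_1$, choose a *collar* $A_\alpha$. This is a cycle of annuli adjacent to $B_\alpha$, each of the form $\{r<|w|<1\}$ in a linearizing coordinate. The critical orbits meet only finitely many invariant circles. We can therefore take the collars disjoint from all critical orbits, with closures that are pairwise disjoint within the Fatou set.

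Let $\sigma_\alpha$ be a positive multiple of $dw^2/w^2$ on $A_\alpha$ and zero elsewhere, normalized so that each annulus has mass $1$. Then $T\sigma_\alpha=\sigma_\alpha$.

We use Bers' density theorem ([B]; see [A, Corollary 5] for this form). *If $\Lambda$ is compact and has at least three points, every integrable quadratic differential on the sphere that is holomorphic off $\Lambda$ is an $L^1$-limit of rational differentials with simple poles in any prescribed dense subset of $\Lambda$.*

It gives a rational $q_\alpha\in L^1$ with
$$\|q_\alpha-\sigma_\alpha\|\le\tfrac12,$$
whose poles are repelling periodic points or lie on the circles $\partial A_\alpha\setminus J$.

For $\beta\in\mathbb C^S$, write $q_\beta=\sum_S\beta_\alpha q_\alpha$ and $\sigma_\beta=\sum_{S_1}\beta_\alpha\sigma_\alpha$.

### Step 2. The index argument

Let $E$ be the finite set consisting of the critical values and the poles of all the $q_\alpha$. For the $j$-th of the $m$ tails, let $E_j$ be the set of points of $E$ whose orbits merge with it. Choose $y_j$ on the strict forward orbit of every point of $E_j$.

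Let $P\supset E$ be the union of the forward orbits of the points of $E$, with the orbits from $E_j$ stopped just before $y_j$. Then
$$f(P)\subset P^+:=P\cup\{y_1,\dots,y_m\}.$$
Apart from finitely many points, $P$ lies on the circles $\partial A_\alpha\setminus J$ and on critical orbits associated with no member of $S$. Consequently $\Omega=\widehat{\mathbb C}\setminus\overline P$ contains all the collars, and punctured neighbourhoods of every $x_\alpha$ and every point of $C$.

Let $X$ and $X^+$ be the $L^1$-closures of the spaces of integrable rational differentials with poles in $P$ and in $P^+$, respectively. Then $\dim X^+/X\le m$ and $T(X)\subset X^+$. Elements of $X$ are holomorphic on $\Omega$.

For $0\le t<1$, the operator $I-tT:X\to X^+$ satisfies
$$\|(I-tT)u\|\ge(1-t)\|u\|.$$
It is therefore injective with closed range. The index is constant along continuous paths of semi-Fredholm operators [Ka, IV.5]. Comparing with $t=0$, the range has codimension at most $m$.

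Each $Tq_\alpha-q_\alpha$ lies in $X^+$. Since $|S|>m$, for each $t\in(0,1)$ there are $u_t\in X$ and $\beta(t)$ such that
$$\sum_\alpha|\beta_\alpha(t)|=1,\qquad (I-tT)u_t=t\,(Tq_{\beta(t)}-q_{\beta(t)}).$$
The differential $\Phi_t=q_{\beta(t)}+u_t$ is holomorphic on $\Omega$ and satisfies
$$\Phi_t=(1-t)q_{\beta(t)}+tT\Phi_t.\tag{1}$$

### Step 3. Mass estimates

Choose local coordinates $z_a$ centred at the points $a\in C$ in which $f$ has derivative of modulus $1$ at each of them. This is possible because the cycles are indifferent. Put $D(r)=\bigcup_a\{|z_a|<r\}$.

For $\phi\in\sum_{S_0}b_\alpha q_\alpha+L^1$, define
$$b(\phi)=2\pi\sum_{\alpha\in S_0}(\#\alpha)\,|b_\alpha|,\qquad M(\phi)=\lim_{r\to0}\Big(\int_{\widehat{\mathbb C}\setminus D(r)}|\phi|-b(\phi)\log\frac1r\Big).$$
If $C$ is empty, $M$ is the $L^1$ norm. In general $M$ is finite, is convex on each coset of $L^1$, and satisfies $M(\phi+u)\le M(\phi)+\|u\|$.

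Near $C$, the sets $f^{-1}(D(r))$ and $D(r)$ differ only within annuli $|z_a|=r(1+O(r))$. The other components of $f^{-1}(D(r))$ shrink to points near which $\phi$ is integrable. So the $|\phi|$-mass of the symmetric difference tends to zero, and
$$M(T\phi)=M(\phi)-L(\phi),\qquad L(\phi):=\int\big(T|\phi|-|T\phi|\big)\ge0.$$

Apply convexity to (1), and also to (1) with the invariant differential $\sigma_{\beta(t)}$ subtracted. With a constant $K$ independent of $t$, we get
$$M(\Phi_t)+\frac t{1-t}L(\Phi_t)\le M(q_{\beta(t)})\le K,\tag{2}$$
$$M(\Phi_t-\sigma_{\beta(t)})\le M(q_{\beta(t)}-\sigma_{\beta(t)})\le\frac12+K\sum_{S_0}|\beta_\alpha(t)|.\tag{3}$$

Take $\rho$ so small that $D(\rho)\setminus C\subset\Omega$. For $a\in\alpha\in S_0$, the function $z_a^2\Phi_t/dz_a^2$ is holomorphic on $|z_a|<\rho$ and has value $\beta_\alpha(t)$ at $0$. The sub-mean value inequality gives
$$\int_{D(\rho)\setminus D(r)}|\Phi_t|\ge b(\Phi_t)\log(\rho/r).$$
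Hence, for every $\sigma\in L^1$,
$$\int_{\widehat{\mathbb C}\setminus D(\rho)}|\Phi_t-\sigma|\le M(\Phi_t-\sigma)+b(\Phi_t)\log\frac1\rho+\int_{D(\rho)}|\sigma|.\tag{4}$$

By (2) and (4) with $\sigma=0$, the $\Phi_t$ form a normal family on $\Omega$ and $M(\Phi_t)$ is bounded below. Then (2) gives $L(\Phi_t)\to0$ as $t\to1$.

From now on, let $t\to1$ along a sequence on which $\beta(t)\to\beta$ and $\Phi_t\to\Phi$ locally uniformly on $\Omega$. By (1), also $T\Phi_t\to\Phi$ there.

### Step 4. The Cremer coefficients vanish

Suppose that $\beta_\alpha\ne0$ for some $\alpha\in S_0$, of period $p$. At each point of $\alpha$, the limit $\Phi$ has a double pole with leading coefficient $\beta_\alpha$.

Let $g$ be the inverse branch taking $a\in\alpha$ to its predecessor in the cycle. On every compact subset $Q$ of a small punctured neighbourhood of $a$,
$$\int_Q|g^*\Phi_t|\le\int_Q|T\Phi_t|+L(\Phi_t).$$
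In the limit, $|g^*\Phi|\le|\Phi|$ near $a$. The quotient $g^*\Phi/\Phi$ is holomorphic at $a$ with value $1$, so it is identically $1$ by the maximum principle.

Thus $(f^p)^*\Phi=\Phi$ near $a$. Write $\sqrt{\Phi/\beta_\alpha}=dw/w$ in a local coordinate $w$. This form is invariant under $f^p$, the sign being fixed by its residue. So $w$ linearizes $f^p$, which is impossible at a Cremer point.

We conclude that $\beta_\alpha=0$ on $S_0$. Hence $b(\Phi_t)\to0$ and $\sum_{S_1}|\beta_\alpha|=1$.

### Step 5. The rotation domains

Fix $\alpha\in S_1$ and a punctured disk $U\subset\Omega$ about $x_\alpha$. Since $d\ge2$, the cycle of rotation domains has a non-periodic preimage component. Its iterated preimages accumulate everywhere on $J$. So $U$ contains a closed disk $O$ lying in a non-periodic Fatou component.

The compact sets $O_n=f^{-n}(O)$ are pairwise disjoint and miss $C$. By (1),
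$$\int_{O_n}|\Phi_t|\le(1-t)\int_{O_n}|q_{\beta(t)}|+\int_{O_{n+1}}|\Phi_t|.$$
Therefore $\int_O|\Phi|\le\liminf_t\int_{O_n}|\Phi_t|$ for each $n$.

Given $N$, choose $\rho$ so that $D(\rho)$ misses $O_1,\dots,O_N$. Summing, and using (2), (4) and $b(\Phi_t)\to0$, we obtain $N\int_O|\Phi|\le K$. Since $N$ is arbitrary, $\Phi=0$ on $O$.

Let $A'_\alpha$ be an annulus of the collar with $x_\alpha$ on its boundary. The set $U\cup A'_\alpha\subset\Omega$ is open and connected, so $\Phi=0$ on $A'_\alpha$.

Now use (4) with $\sigma=\sigma_{\beta(t)}$, together with (3) and Fatou's lemma:
$$\sum_{S_1}|\beta_\alpha|\int_{A'_\alpha\setminus D(\rho)}|\sigma_\alpha|\le\frac12+\int_{D(\rho)}|\sigma_\beta|.$$
Letting $\rho\to0$ gives $1\le\frac12$. This contradiction proves Proposition 2 and Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Channels

We start with a version of the classical shrinking lemma.

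**Lemma 3.** *Let $f(z_{j+1})=z_j$ for $j\ge0$. Let $D$ be a disk about $z_0$, and let $D_j$ be the component of $f^{-j}(D)$ containing $z_j$. Suppose the $D_j$ have bounded overlap. Then the pullbacks along $(z_j)$ of some neighbourhood of $z_0$ have diameters tending to zero.*

*This applies whenever $z_0\in\mathcal B$ is not a fixed point.*

*Proof.* For $j$ at least some $j_0$, the $D_j$ avoid the critical points and three prescribed points. On a small disk about $z_{j_0}$, the inverse branches along the orbit are therefore univalent and form a normal family. Their images have summable areas, so all limits are constant. This gives the first claim.

If $z_0\in\mathcal B$ is not fixed, a small disk $D$ about it satisfies $f^j(D)\cap D=\emptyset$ for all large $j$. This gives bounded overlap. ∎

The initial point $\eta(-\infty)$ of a channel cannot be attracting, because each of its forward invariant neighbourhoods would contain the whole channel. By the snail lemma [Mi, §16], it is repelling or has multiplier $1$.

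**Lemma 4.** *If $f$ has exactly one non-attracting fixed point, then $f$ is channel-connected.*

*Proof.* Let $\xi$ be an attracting fixed point. A Koenigs or Böttcher coordinate gives an injective curve $\eta:[0,\infty)\to\mathcal B$ tending to $\xi$, with $f(\eta(s))=\eta(s+1)$. Extend it to $\mathbb R$ by successive path lifting. It remains injective, since $\eta(s)=\eta(s')$ implies $\eta(s+n)=\eta(s'+n)$.

By Lemma 3 and compactness of $[0,1]$, the diameter of $\eta([-n,1-n])$ tends to zero. The cluster set at $-\infty$ is thus connected and consists of fixed points. So it is a single point, necessarily the non-attracting one. ∎

### 3.2. An invariant continuum

Let $f$ be channel-connected, and let $R$ be its set of non-attracting fixed points. This set is nonempty [Mi, §12], and each of its points is repelling or has multiplier $1$.

Choose channels forming a spanning tree of the abstract graph whose vertices are the fixed points. Chosen channels with the same initial point $\xi$ lie in the basins of distinct fixed points, all different from $\xi$. In particular they are disjoint.

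Let $\Delta$ be the union of:

- the fixed points and the chosen channels;
- a small closed forward invariant disk about each attracting fixed point;
- at each parabolic fixed point, the petals $\{\operatorname{Re}\zeta\ge h\}$ in the attracting Fatou coordinates and the sepals $\{|\operatorname{Im}\zeta|\ge h\}$ in the repelling Fatou coordinates, with $h$ large.

Then $\Delta\subset\mathcal B\cup R$ is a locally connected continuum with $f(\Delta)\subset\Delta$. Every orbit in $\mathcal B$ enters its interior.

To describe $\Delta$ near $\xi\in R$, pass to the local quotient by $f$. This is a torus if $\xi$ is repelling, and we use the repelling cylinders if $\xi$ is parabolic. The chosen channels starting at $\xi$ project to disjoint essential simple closed curves. In the torus there is at least one, and in the cylinders the sepals cover the ends. So the complement of $\Delta$ projects to finitely many annuli.

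Lifting these annuli gives finitely many disjoint open *sectors* outside $\Delta$, which together with $\Delta$ cover a neighbourhood of $R$. Each sector $\Sigma$ is a half-strip bounded by a crosscut and two invariant arcs ending at some $\xi\in R$. The local inverse $g$ at $\xi$ maps $\overline\Sigma$ into itself, and $g^k\to\xi$ uniformly on it. We call $g^k(\Sigma)$, for large $k$, the *tip* of $\Sigma$. Near $R$, the sets $f^{-1}(\Delta)$ and $\Delta$ coincide.

Let $\Delta_n$ be the component of $f^{-n}(\Delta)$ containing $\Delta$. These are increasing, locally connected continua, and each coincides with $\Delta$ near $R$.

A *face of level $n$* is a component $V$ of $\widehat{\mathbb C}\setminus\Delta_n$. It is simply connected, and its Riemann map $\psi_V:\mathbb D\to V$ extends continuously to the closed disk. The points of $\psi_V^{-1}(R)$ are the *corners* of $V$. They correspond bijectively to the tips contained in $V$.

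Let $V$ have level $n+1$. It may contain components of $f^{-1}(\Delta_n)$; these are compact and finite in number. Let $V'$ be the component of $V\setminus f^{-1}(\Delta_n)$ containing all points of $V$ near $\partial V$. Then $f$ maps $V'$ properly onto a face $\widetilde V$ of level $n$.

By reflection, this map induces an orientation-preserving covering $\tau$ of the unit circle, of degree at most $\deg(f|_{V'})$, with $f\circ\psi_V=\psi_{\widetilde V}\circ\tau$. Either $V\subset\widetilde V$ or the two are disjoint. The first case holds if $V$ has a corner.

**Lemma 5.**

*(i) If $V\subset\widetilde V$, then $V$ has at least $\deg(f|_{V'})$ corners.*

*(ii) If $V$ has no corner, then $V'=V$.*

*Proof.* (i) Put $\psi=\psi_{\widetilde V}$, and consider the proper map $G=\psi^{-1}f\psi:\psi^{-1}(V')\to\mathbb D$. For $0<r<1$, Rouché's theorem gives exactly $\deg G$ solutions of $G(z)=rz$, with multiplicity.

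If $\zeta$ is a limit of solutions as $r\to1$, then $\psi(\zeta)$ is fixed by $f$. Attracting fixed points are interior to $\Delta$, so $\zeta$ is a corner of $\widetilde V$. Its tip meets $V$, and hence lies in $V$.

By reflection, $G$ extends conformally across $\zeta$ and fixes it. The iterates of its local inverse converge uniformly to $\zeta$ on a closed half-neighbourhood, and by symmetry on a neighbourhood. Thus $\zeta$ is repelling, so it is a simple zero of $G(z)-z$. At most one solution tends to each such corner, which proves (i).

(ii) By (i), $V\cap\widetilde V=\emptyset$. Suppose $V'\ne V$, and choose a coordinate with $\infty\in\Delta_n$. Take a Jordan domain $W\Subset V$ containing $V\setminus V'$. It contains a component of $f^{-1}(\Delta_n)$, and hence a pole.

The loop $f(\partial W)$ is contractible in $\widetilde V$, which misses $\overline W\cup\{\infty\}$. So $f(z)-z$ has winding number zero on $\partial W$. Having a pole in $W$, it also has a zero there. But all fixed points lie in $\Delta$, a contradiction. ∎

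### 3.3. Faces with corners shrink

**Lemma 6.** *Fix a sector, and let $V_n$ be the face of level $n$ containing its tip. Then $\operatorname{diam}V_n\to0$.*

*Proof.* The $V_n$ are nested, and $f(V'_{n+1})=V_n$. Put $R'=f^{-1}(R)\setminus R$; this finite set misses $\Delta$. Choose $N\ge1$ so that, for $n\ge N$, neither $R'\cap\Delta_n$ nor the set of tips in $V_n$ depends on $n$. Let $m$ be the number of these tips.

The corners cut the circle into $m$ open arcs, the *sides* of $V_n$. By nesting, the cyclic order of the corners is independent of $n$, so we can label the sides consistently. A point lies *on* a side if it lies in the image of that side under $\psi_{V_n}$. We need the following observation.

($*$) *Let $l\ge n\ge N$. If $y\notin\Delta$ lies on side $i$ of $V_n$ and on side $j$ of $V_l$, then $i=j$.*

Suppose $i\ne j$. Join the two corners bounding side $i$ by a crosscut of $V_l$, which is also a crosscut of $V_n$. Close it to a Jordan curve, adding an arc in $\Delta$ if its endpoints differ. The two pieces into which it cuts $V_n$ lie in different complementary components of this curve. The point $y$ is in the closure of both pieces but is not on the curve. This is impossible, so ($*$) holds.

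*Finding a side of degree one.* The covering $\tau$ from the circle of $V_{n+1}$ to that of $V_n$ takes each corner to the corresponding corner. Call a side of $V_{n+1}$ *plain* if $\tau$ maps it homeomorphically onto the corresponding side. Equivalently, no point of $R'$ lies on it.

A side that is not plain contains a preimage of every corner. If no side were plain, a corner would have at least $m+1$ preimages, contrary to Lemma 5(i). So some side $i$ of $V_{N+1}$ is plain.

It stays plain at all deeper levels. Indeed, a point of $R'$ on side $i$ of $V_l$, with $l>N$, belongs to $\Delta_{N+1}\cap\overline{V_{N+1}}=\partial V_{N+1}$. By ($*$) it would lie on side $i$ of $V_{N+1}$.

We may therefore parametrize the closed sides with label $i$ by curves $\gamma_n:[0,1]\to\partial V_n$ such that $f\circ\gamma_{n+1}=\gamma_n$ for $n\ge N$.

*These curves shrink.* We claim that each $s\in[0,1]$ has a neighbourhood $I$ with $\operatorname{diam}\gamma_n(I)\to0$. For $s=0,1$, this follows from the contraction of the local inverse on closed sectors. If $\gamma_N(s)\in\mathcal B$, it follows from Lemma 3.

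In the remaining case, $0<s<1$ and $\gamma_N(s)\in J$. Let $\ell(z)$ be the number of steps $z$ takes to reach $R$. We have $\ell\le n$ on $\Delta_n\cap J$, and $\ell>n-N$ on $\gamma_n((0,1))\cap J$. So $y=\gamma_{2N}(s)$ satisfies
$$N<\ell(y)\le2N.$$
The first inequality gives $y\notin\Delta_N$, so $y\in V_N$. The second shows that $y$ is not on side $i$ of $V_{3N}$, and by ($*$) it is on no other side. Since $y\in\Delta_{3N}\setminus R$, we get $y\notin\overline{V_{3N}}$.

Take a disk $D\subset V_N\setminus\overline{V_{3N}}$ about $y$, and let $D_j$ be its pullback containing $\gamma_{2N+j}(s)$. We show by induction that
$$D_j\subset V_{N+j}\setminus V_{3N+j}.$$
Assume this for $j$. Then $D_{j+1}$ misses $\Delta_{N+j+1}$ and meets $V_{N+j+1}$, so it lies in that face. It also misses $V'_{3N+j+1}$. Being open, it therefore misses $\partial V_{3N+j+1}$. Being connected and containing a point of $\Delta_{2N+j+1}$, it misses $V_{3N+j+1}$.

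So each point lies in at most $2N$ of the $D_j$, and Lemma 3 proves the claim. By compactness, $\operatorname{diam}\gamma_n([0,1])\to0$.

*Conclusion.* For large $n$, a crosscut of $V_n$ running close to side $i$ stays near one point of $R$. It therefore lies in a single sector. So the two ends of side $i$ are the same corner, $m=1$, and $\gamma_n$ covers $\partial V_n$. All the $V_n$ omit the nonempty interior of $\Delta$, so their diameters tend to zero as well. ∎

### 3.4. Renormalization

Every component of $f^{-1}(\Delta_n)$ contains a point of $f^{-1}(R)$. For large $n$, Lemma 6 shows that no level $n+1$ face with a corner contains such a point. By Lemma 5(ii), no other face of that level contains such a component. Hence
$$f^{-1}(\Delta_n)=\Delta_{n+1}\quad\text{for all large }n.\tag{5}$$
In particular, deep faces map properly onto faces, and each point of $\mathcal B$ is interior to some $\Delta_n$.

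Let $a$ have period $p\ge2$. It lies in no $\Delta_n$. Let $V_n(a)$ be its face of level $n$, and put
$$K(a)=\bigcap_n\overline{V_n(a)}.$$
This is a continuum, and $f(K(a))\subset K(f(a))$. It misses $\mathcal B$ by (5), and it misses $R$ by Lemma 6. The same holds along the whole cycle, so $K(a)$ misses every $\Delta_n$.

Thus $K(a)=\bigcap_nV_n(a)$. Any two such sets are equal or disjoint, and none contains a fixed point of $f$.

Choose $n$ so large that (5) holds from $n$ on and that, for each $a'$ in the cycle, all critical values in $V_n(a')$ lie in $K(a')$. Under a proper holomorphic map between disks, the preimage of a subdisk containing all the critical values is connected. Therefore
$$f^{-1}\big(V_l(f(a'))\big)\cap V_{n+1}(a')=V_{l+1}(a')\qquad(l\ge n).\tag{6}$$

Since $K(a)\subset V_n(a)$, compactness gives a multiple $k$ of $p$ with $V_{n+k}(a)\Subset V_n(a)$. The map
$$F=f^k:V_{n+k}(a)\to V_n(a)$$
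is proper, and by (6) its non-escaping set is $K(a)$. If $a$ is non-repelling, the Schwarz lemma forces $\deg F\ge2$. This proves Theorem B(1).

### 3.5. Exclusivity

To an attracting or parabolic cycle, assign a critical point in its basin. Its $\omega$-limit set is that cycle.

Let $a$ be a Cremer or Siegel point. Its period is at least two, so we have the map $F$ above. By the straightening theorem [DH], $F$ is conjugate near $K(a)$ to a polynomial with connected Julia set. The conjugacy preserves the types of periodic points. It also matches Siegel disks, since a Siegel disk with centre $b$ misses every $\Delta_n$ and so lies in $K(b)$.

Kiwi's theorem, quoted in Section 1, gives a critical point $c^*\in K(a)$ of $F$ that is associated under $F$ with $a$ and with no other Cremer or Siegel cycle. Some $c=f^j(c^*)$ with $0\le j<k$ is critical for $f$, and
$$\omega_f(c)=\bigcup_{0\le i<k}f^i\big(\omega_F(c^*)\big)\subset\bigcup_iK(f^i(a)).$$
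So $c$ is associated with the cycle of $a$ and accumulates at no fixed point. It lies in $J$, so it is associated with no attracting cycle.

Suppose $c$ is also associated with a different Cremer, Siegel or parabolic cycle, containing a point $b$. Write $B_b$ for the boundary of the Siegel disk of $b$, or for $\{b\}$ in the other two cases. Take $x\in B_b$ from Lemma 1, or $x=b$ respectively.

For some $i$ we have $f^{k-i}(x)\in\omega_F(c^*)$. Put $b'=f^{k-i}(b)$. The closure of the $F$-orbit of $f^{k-i}(x)$ contains $B_{b'}$, so
$$B_{b'}\subset\omega_F(c^*)\subset K(a).$$
Also $B_{b'}\subset K(b')$, whence $b'\in K(b')=K(a)$. Thus $c^*$ is associated under $F$ with a second cycle, of the same type as $b$.

For Cremer and Siegel cycles this contradicts the choice of $c^*$. For parabolic cycles it is a contradiction if $c^*$ is chosen by [DLSS, Proposition 4.1], which states that every non-repelling cycle of a polynomial has an exclusively associated critical orbit.

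Finally, orbits that meet have the same $\omega$-limit set, so the assigned orbits are pairwise disjoint. This proves Theorem B(2) and (3). ∎
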